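\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\hat{\mathcal{H}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}

\title{A Short Proof of the Validated Stable Manifold Theorem \\ for Parabolic Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of van den Berg, Jaquette and Mireles James which produces a $C^{1,1}$ chart, with explicit bounds, for the infinite dimensional stable manifold of an equilibrium. The original argument bootstraps three separate systems of Gronwall inequalities. We bound the propagator of one linear equation instead. By Duhamel's formula, the matrix which controls the slope of a chart under the Lyapunov-Perron operator also controls its response to an arbitrary forcing, and the three estimates become three choices of the forcing. Two of the bootstraps can then be discarded with no loss in the constants. We also obtain a criterion which needs only finite dimensional linear algebra.
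\end{abstract}

\bigskip
\centerline{\bf Keywords}
\centerline{stable manifold, Lyapunov-Perron method, Duhamel's formula, rigorous numerics}

\bigskip
\centerline{\bf AMS subject classifications}
\centerline{35B42, 35K55, 37L25, 37M21}

\section{Introduction}

In this paper we give a short proof of the main theorem of van den Berg, Jaquette and Mireles James \cite[Theorem 5.11]{BJM}. It concerns an equilibrium of a semilinear equation on a Banach space which is split into finitely many stable and unstable blocks. One prescribes, block by block, the radius $\rho$ of a domain, a slope $P$, and a Lipschitz constant $\bar P$ for the derivative. Under explicit inequalities, the Lyapunov-Perron operator has exactly one fixed point obeying these bounds, and its graph consists of orbits tending to the equilibrium. The value of the theorem lies in its constants, which are good enough for computer assisted proofs, so a new proof has to retain them.

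The original argument occupies Sections 3--5 and Appendix A of \cite{BJM}. It estimates three differences: between trajectories with different initial values, between their derivatives, and between trajectories belonging to different charts. Each has its own a priori bound, its own system of integral inequalities, and its own bootstrap in sums of exponentials, from which resonances must be removed. The outcome is three tensors $G$, $K$ and $F$.

All three differences solve a linear equation of the same form, with different forcing terms. We therefore let $G$ bound the \emph{propagator} of that equation. Duhamel's formula and one exchange of integrals show that the matrix $W$ which bounds the slope of the new chart also bounds the effect of any forcing (Lemma~\ref{lem:main}). The Lipschitz, $C^{1,1}$ and contraction estimates follow by naming the forcing, and $K$ and $F$ need never be constructed. In addition, the trapping condition of \cite{BJM}, which has to be checked for all $t\ge0$, is replaced by a weaker linear inequality for $\rho$.

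The result is Theorem~\ref{thm:main}. It also accepts given bounds $K$ and $F$, and so contains \cite[Theorem 5.11]{BJM} with the same constants. Two of the printed hypotheses need interpretation. We take each in the sense which the original proof requires, and Remark~\ref{rem:reading} says exactly how. The Swift-Hohenberg results \cite[Theorems 6.4 and 7.1]{BJM} come from checking the hypotheses by computer, and we have not repeated those computations.

\subsection{Example result for two blocks}

With one stable and one unstable block all the constants are numbers. Let $\lambda_1<0<\lambda_{1'}$ be the linear rates. Let $C_s^s,C_s^u,C_u^s,C_u^u$ bound the partial derivatives of the nonlinearity, and let $S_s,S_u$ bound its second derivative along candidate graphs. Our hypotheses are then met if
\begin{gather*}
A:=\lambda_1+C_s^s+C_s^uP<0,\qquad W:=\frac{C_u^s+C_u^uP}{\lambda_{1'}-A}\le P,\\
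\frac{S_u+WS_s}{\lambda_{1'}-2A}\le\bar P,\qquad \frac{C_u^u+WC_s^u}{\lambda_{1'}-A}<1 .
\end{gather*}
With more blocks, each division becomes a finite linear system (Corollary~\ref{cor:algebra}).

\subsection{Related work}

The closest work is \cite{BJM}, and we know of no other proof of its theorem. The setting, the constants $H$ and $S$, the bound $\widehat G$ and the row replacement in Lemma~\ref{lem:tracking} come from there, as does the direct estimate \eqref{eq:direct}. An earlier validated result, for compact maps, is \cite{LM}.

The Lyapunov-Perron method on a space of graphs is classical, and so is the closedness of $C^{1,1}$ balls under uniform limits; see \cite{Henry}. Sacker \cite{Sacker} constructs invariant manifolds by iterating a linear problem with a priori estimates. For the version of the Lyapunov-Perron method which acts on trajectories we refer to \cite{CKO}. That paper obtains $C^1$ manifolds under sharp gap conditions, for two blocks and a globally Lipschitz nonlinearity. The combination $C_u^u+WC_s^u$ has a counterpart for maps in the rate conditions of Capi\'nski and Zgliczy\'nski \cite{CZ}.

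Comparing a vector of norms with the solution of a linear system is the method of vector Lyapunov functions \cite{Bellman}, and a comparison of this kind is applied to invariant manifolds in \cite{DLS}. Contractions with a matrix constant go back to Perov \cite{Perov}, and differentiation through continuous secants to Carath\'eodory. None of the results just cited is used below. We need only variation of constants, Picard iteration and Gronwall's inequality.

\subsection{Organization of the paper}

Section~\ref{sec:notation} fixes the notation. Section~\ref{sec:tracking} bounds the propagator, Section~\ref{sec:LP} derives the three estimates, and Section~\ref{sec:contraction} finds the fixed point. Section~\ref{sec:BJM} checks that the hypotheses of \cite{BJM} imply ours, which completes the proof. Section~\ref{sec:remove} shows that nothing is lost by discarding the bootstraps for $K$ and $F$.

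\section{Background and Notation}\label{sec:notation}

\subsection{The equation and its blocks}

Let the Banach space $(X,\|\cdot\|)$ be a direct sum of nonzero closed subspaces, grouped as $X_s=X_1\oplus\dots\oplus X_{m_s}$ and $X_u=X_{1'}\oplus\dots\oplus X_{m_u'}$. Let $p_j$ bound the norm of the projection onto $X_j$. We write $|z|$ for the \emph{vector} of the norms of the components of $z$, and $|T|$ for the \emph{matrix} of the norms of the blocks of an operator $T$. Inequalities are entrywise, so $|T|\le M$ if and only if $|Th|\le M|h|$ for all $h$. Subscripts $s,u$ select rows, and superscripts $s,u$ select columns.

Let $\tilde h$ be an equilibrium of
\begin{equation}\label{eq:original}
\dot z=\Lambda z+\tilde\cN(z).
\end{equation}
Moving it to the origin gives
\begin{equation}\label{eq:ode}
\dot z=\Lambda z+\cN(z),\qquad \cN(z):=\tilde\cN(\tilde h+z)-\tilde\cN(\tilde h).
\end{equation}
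We assume that $\Lambda$ is block diagonal, and that $\Lambda_s$ and $-\Lambda_u$ generate strongly continuous semigroups with
\[
|e^{\Lambda_st}|\le e^{\ell_st},\qquad |e^{-\Lambda_ut}|\le e^{-\ell_ut}\qquad(t\ge0).
\]
Here $\ell_s=\operatorname{diag}(\lambda_i)$ and $\ell_u=\operatorname{diag}(\lambda_{i'})$, with $\lambda_i<0<\lambda_{i'}$. Solutions are mild solutions with respect to these semigroups. Both $X_s$ and $X_u$ may be infinite dimensional. We put $L=D\cN(0)$ and fix $c_s,\lambda_s$ with $\|e^{(\Lambda_s+L_s^s)t}\|\le c_se^{\lambda_st}$ for $t\ge0$.

\subsection{The candidate functions}

Fix a positive vector $\rho\in\R^{m_s}$ and let $B=\{x\in X_s:|x|\le\rho\}$. Fix an $m_u\times m_s$ matrix $P$ and a bilinear map $\bar P:\R^{m_s}\times\R^{m_s}\to\R^{m_u}$, both with nonnegative coefficients.

\begin{definition}
The set $\cB$ consists of the $C^1$ maps $\alpha:B\to X_u$ with
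\[
\alpha(0)=0,\qquad |D\alpha(\xi)|\le P,\qquad |(D\alpha(\xi)-D\alpha(\zeta))h|\le\bar P(|h|,|\xi-\zeta|)
\]
for all $\xi,\zeta\in B$ and $h\in X_s$. Derivatives at boundary points are taken within $B$. For an $m_u\times m_s$ matrix $E$ we write $\alpha-\beta\preceq E$ if $|\alpha(\xi)-\beta(\xi)|\le E|\xi|$ for all $\xi\in B$.
\end{definition}

This is the ball $\cB^{1,1}_{\rho,P,\bar P}$ of \cite{BJM}. The graphs of its elements lie in the convex set $B\times\{y\in X_u:|y|\le P\rho\}$. We assume that $\cN$ is $C^2$ near this set, and that on it $|D\cN|\le C$ and $|D^2\cN(z)(h,k)|\le\Gamma(|h|,|k|)$, for a matrix $C$ and a bilinear map $\Gamma$. Put
\[
\iota=\begin{pmatrix}I\\P\end{pmatrix},\qquad H=C\iota,\qquad A=\ell_s+H_s,\qquad S(p,q)=\Gamma(\iota p,\iota q)+C^u\bar P(p,q).
\]
For $\alpha\in\cB$ let $f^\alpha(x)=\cN(x,\alpha(x))$. The chain rule and the mean value inequality give, for $\alpha,\beta\in\cB$,
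\begin{equation}\label{eq:f}
\begin{gathered}
|Df^\alpha|\le H,\qquad |f^\alpha-f^\beta|\le C^u|\alpha-\beta|,\\
|(Df^\alpha(x)-Df^\alpha(z))h|\le S(|h|,|x-z|).
\end{gathered}
\end{equation}
Finally, let $\cH$ be any bound for $\|Df^\alpha_s(x)-L_s^s\|$ over $\alpha\in\cB$ and $x\in B$, for instance the one in \cite[Definition 2.9]{BJM}.

\subsection{The Lyapunov-Perron approach}

Let $x(t,\xi,\alpha)$ denote the solution of the projected system
\begin{equation}\label{eq:projected}
\dot x=\Lambda_sx+f_s^\alpha(x),\qquad x(0)=\xi\in B.
\end{equation}
The Lyapunov-Perron operator, and the integral which majorizes it, are
\[
\Psi[\alpha](\xi)=-\int_0^\infty e^{-\Lambda_ut}f_u^\alpha(x(t,\xi,\alpha))\,dt,
\qquad
\cI[\phi]=\int_0^\infty e^{-\ell_ut}\phi(t)\,dt .
\]
For continuous curves $x,z$ in $B$ we use the secant operator
\[
\Delta^\alpha[x,z](t)=\int_0^1Df^\alpha\big(\theta x(t)+(1-\theta)z(t)\big)\,d\theta,
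\]
which satisfies $f^\alpha(x)-f^\alpha(z)=\Delta^\alpha[x,z](x-z)$ and $\Delta^\alpha[x,x]=Df^\alpha(x)$.

\section{Exponential Tracking}\label{sec:tracking}

We attach the tracking estimate to a class of linear equations, so that it can be used again when a forcing is present.

\begin{definition}
A norm continuous family $a(t)$, $t\ge0$, of bounded operators on $X_s$ is \emph{admissible} if $|a(t)|\le H_s$ and $\|a(t)-L_s^s\|\le\cH$ for all $t$. Let $U_a(t,\tau)$ be the propagator of $\dot w=\Lambda_sw+a(t)w$. A continuous matrix function $G$ is a \emph{tracking bound} if $|U_a(t,0)|\le G(t)$ for all admissible $a$ and all $t\ge0$.
\end{definition}

The stable part of every secant operator is admissible, by convexity. A tracking bound has $G(0)\ge I$. Since time shifts preserve admissibility, it also satisfies $|U_a(t,\tau)|\le G(t-\tau)$. Put $\gamma_0=\lambda_s+c_s\cH$, and $\gamma_j=\lambda_j+H_j^j$ for $1\le j\le m_s$.

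\begin{lemma}\label{lem:tracking}
The matrix $\widehat G(t)$ with entries $\widehat G_j^n(t)=p_jc_se^{\gamma_0t}$ is a tracking bound, and so is $e^{At}$. If $G$ is a tracking bound with rows $G_i$, then row $j$ of every $|U_a(t,0)|$ is bounded by the row vector $r(t)$ which solves
\begin{equation}\label{eq:row}
\dot r=\gamma_jr+\sum_{i\ne j}H_j^iG_i,\qquad r(0)=e_j ,
\end{equation}
where $e_j$ is row $j$ of the identity matrix.
\end{lemma}

\begin{proof}
Let $w(t)=U_a(t,0)h$. Variation of constants about $\Lambda_s+L_s^s$ and Gronwall's inequality give $\|w(t)\|\le c_se^{\gamma_0t}\|h\|$, which proves the claim for $\widehat G$. Variation of constants about $\Lambda_s$ gives
\[
|w(t)|\le e^{\ell_st}|h|+\int_0^te^{\ell_s(t-\tau)}H_s|w(\tau)|\,d\tau .
\]
The function $e^{At}|h|$ satisfies this with equality. In row $j$ we may instead replace $\|w_i\|$ by $G_i|h|$ for $i\ne j$, and $r(t)|h|$ satisfies the resulting scalar inequality with equality. In both cases the positive part of the difference obeys a homogeneous Gronwall inequality, so it vanishes.
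\end{proof}

\begin{proposition}\label{prop:flow}
Suppose that $A\rho\le0$ and that $G$ is a tracking bound. For $\alpha\in\cB$, Equation~\eqref{eq:projected} has a unique solution in $B$ for all $t\ge0$, and
\begin{equation}\label{eq:track}
|x(t,\xi,\alpha)-x(t,\zeta,\alpha)|\le G(t)|\xi-\zeta|,\qquad |x(t,\xi,\alpha)|\le G(t)|\xi| .
\end{equation}
\end{proposition}

\begin{proof}
On $B$ we have $|f_s^\alpha|\le H_s\rho\le-\ell_s\rho$. Since $e^{\ell_st}\rho-\int_0^te^{\ell_s(t-\tau)}\ell_s\rho\,d\tau=\rho$, the variation of constants map sends curves in $B$ to curves in $B$. Picard iteration gives the solution. The difference of two solutions $x,z$ solves the linear equation with $a=\Delta^\alpha[x,z]_s$, and $0$ is a solution. This gives \eqref{eq:track}.
\end{proof}

\section{Lyapunov-Perron Operator}\label{sec:LP}

\begin{remark}[Standing assumptions]\label{rem:standing}
In this section and the next, $A\rho\le0$ and $G$ is a tracking bound with $G(t)\to0$ as $t\to\infty$. Further, $b$ is a continuous matrix function such that
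\begin{equation}\label{eq:b}
|Df_u^\alpha(x)|\le b(t)\qquad\text{whenever }\alpha\in\cB,\ x\in B,\ |x|\le G(t)\rho,
\end{equation}
and $W:=\cI[bG]\le P$. The choice $b=H_u$ always satisfies \eqref{eq:b}.
\end{remark}

\subsection{One linear estimate}

\begin{lemma}\label{lem:main}
Let $x,z$ solve \eqref{eq:projected}, possibly for different charts in $\cB$, and let $\Delta=\Delta^\alpha[x,z]$ with $\alpha\in\cB$. Let $g:[0,\infty)\to X$ be bounded and continuous, and suppose that
\[
\dot w=\Lambda_sw+\Delta_sw+g_s,\qquad v=-\int_0^\infty e^{-\Lambda_ut}(\Delta_uw+g_u)\,dt .
\]
Then
\begin{align}
|v|&\le W|w(0)|+\cI\big[\,|g_u|+W|g_s|\,\big],\label{eq:duhamel}\\
|v|&\le\cI\big[\,|g_u|+H_u|w|\,\big].\label{eq:direct}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:direct} is immediate from $|\Delta_u|\le H_u$. Let $0\le\tau\le t$. Restarting \eqref{eq:track} at time $\tau$ shows that $|x(t)|$ and $|z(t)|$ are at most $G(t-\tau)\rho$, so that $|\Delta_u(t)|\le b(t-\tau)$. Duhamel's formula for $w$ now gives
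\[
|\Delta_u(t)w(t)|\le(bG)(t)\,|w(0)|+\int_0^t(bG)(t-\tau)\,|g_s(\tau)|\,d\tau .
\]
Multiply by $e^{-\ell_ut}=e^{-\ell_u\tau}e^{-\ell_u(t-\tau)}$, integrate over $t$, and exchange the integrals. The right side becomes $W|w(0)|+\cI[W|g_s|]$, which proves \eqref{eq:duhamel}.
\end{proof}

\subsection{Three choices of the forcing}

Define a bilinear map $\bar W$, and a linear map $J$ on $m_u\times m_s$ matrices, by
\begin{equation}\tag{I}\label{eq:I}
\bar W(p,q)=\cI\big[(S_u+WS_s)(Gp,Gq)\big],\qquad J(E)=\cI\big[(C_u^u+WC_s^u)EG\big].
\end{equation}
This requires no further data. To include the statement in \cite{BJM}, we also allow bounds of the following kind to be supplied.

\begin{condition}\label{cond:KF}
The bilinear maps $K(t)$ and the linear maps $F(t)$ satisfy
\begin{align*}
|(D_\xi x(t,\xi,\alpha)-D_\xi x(t,\zeta,\alpha))h|&\le K(t)(|h|,|\xi-\zeta|),\\
|x(t,\xi,\alpha)-x(t,\xi,\beta)|&\le F(t)(E)\,|\xi|\qquad\text{if }\alpha-\beta\preceq E,
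\end{align*}
for all $\alpha,\beta\in\cB$, $\xi,\zeta\in B$, $h\in X_s$ and $t\ge0$.
\end{condition}

Given such $K$ and $F$, for which the integrals converge, we may replace \eqref{eq:I} by
\begin{equation}\tag{II}\label{eq:II}
\bar W(p,q)=\cI\big[S_u(Gp,Gq)+H_uK(p,q)\big],\qquad J(E)=\cI\big[C_u^uEG+H_uF(E)\big].
\end{equation}

\begin{proposition}\label{prop:three}
Define $\bar W$ and $J$ by \eqref{eq:I} or by \eqref{eq:II}. For $\alpha,\beta\in\cB$:
\begin{enumerate}
\item[(a)] $\Psi[\alpha]$ vanishes at $0$, is differentiable, and has $|D\Psi[\alpha]|\le W$;
\item[(b)] $|(D\Psi[\alpha](\xi)-D\Psi[\alpha](\zeta))h|\le\bar W(|h|,|\xi-\zeta|)$;
\item[(c)] if $\alpha-\beta\preceq E$, then $\Psi[\alpha]-\Psi[\beta]\preceq J(E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Throughout, $x=x(\cdot,\xi,\alpha)$.

(a) Clearly $\Psi[\alpha](0)=0$. Let $z=x(\cdot,\zeta,\alpha)$ and $\Delta=\Delta^\alpha[x,z]$, and put
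\[
U_{\xi\zeta}(t)=U_{\Delta_s}(t,0),\qquad Z_{\xi\zeta}h=-\int_0^\infty e^{-\Lambda_ut}\Delta_uU_{\xi\zeta}h\,dt .
\]
Then $x-z=U_{\xi\zeta}(\xi-\zeta)$ and $\Psi[\alpha](\xi)-\Psi[\alpha](\zeta)=Z_{\xi\zeta}(\xi-\zeta)$. Lemma~\ref{lem:main} with $g=0$ gives $|Z_{\xi\zeta}|\le W$. By \eqref{eq:f} and \eqref{eq:track}, $\Delta-\Delta^\alpha[x,x]=O(\|\xi-\zeta\|)$ in operator norm, uniformly in $t$. As $G$ is bounded, Duhamel's formula gives $U_{\xi\zeta}(t)-U_{\xi\xi}(t)=O(t\|\xi-\zeta\|)$, and hence $Z_{\xi\zeta}-Z_{\xi\xi}=O(\|\xi-\zeta\|)$. So the derivatives $D_\xi x=U_{\xi\xi}$ and $D\Psi[\alpha](\xi)=Z_{\xi\xi}$ exist.

(b) With the same $z$, apply Lemma~\ref{lem:main} to
\[
\Delta=\Delta^\alpha[x,x],\qquad w=(U_{\xi\xi}-U_{\zeta\zeta})h,\qquad g=(Df^\alpha(x)-Df^\alpha(z))U_{\zeta\zeta}h .
\]
Here $w(0)=0$ and $v=(Z_{\xi\xi}-Z_{\zeta\zeta})h$, while $|g|\le S(G|h|,G|\xi-\zeta|)$ by \eqref{eq:f} and \eqref{eq:track}. The claim follows from \eqref{eq:duhamel} in case \eqref{eq:I}, and from \eqref{eq:direct} in case \eqref{eq:II}.

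(c) Now let $z=x(\cdot,\xi,\beta)$ and apply Lemma~\ref{lem:main} to
\[
\Delta=\Delta^\alpha[x,z],\qquad w=x-z,\qquad g=f^\alpha(z)-f^\beta(z).
\]
Here $w(0)=0$ and $v=\Psi[\alpha](\xi)-\Psi[\beta](\xi)$, while $|g|\le C^uEG|\xi|$. We conclude as in (b).
\end{proof}

\section{Contraction Mapping}\label{sec:contraction}

\begin{theorem}\label{thm:main}
Make the assumptions of Remark~\ref{rem:standing}, and define $\bar W$ and $J$ by \eqref{eq:I} or by \eqref{eq:II}. Suppose that $\bar W\le\bar P$ coefficientwise, and that $J$ has spectral radius less than $1$. Then $\Psi$ maps $\cB$ to itself and has exactly one fixed point $\alpha\in\cB$. The graph $M$ of $\alpha$ is forward invariant under \eqref{eq:ode}, and the solutions on it tend to $0$.

If moreover $|\tilde h|\le\epsilon$ and $\epsilon_s<\rho$, then $\tilde\alpha(x):=\alpha(x-\tilde h_s)+\tilde h_u$ is defined for $|x|\le\rho-\epsilon_s$, and there
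\[
|\tilde\alpha(x)|\le P(|x|+\epsilon_s)+\epsilon_u,\qquad |D\tilde\alpha(x)|\le P,\qquad
|(D\tilde\alpha(x)-D\tilde\alpha(z))h|\le\bar P(|h|,|x-z|).
\]
Solutions of \eqref{eq:original} starting on its graph $\widetilde M$ remain in $\tilde h+M$ and tend to $\tilde h$. In particular $\widetilde M$ is locally invariant: these solutions lie on it whenever their stable part lies in the domain of $\tilde\alpha$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:three}(a) and (b), $\Psi$ maps $\cB$ to itself. Let $\alpha_n=\Psi^n[0]$. Since $\alpha_1-\alpha_0\preceq P$, part (c) gives $\alpha_{n+1}-\alpha_n\preceq J^n(P)$. Thus $\alpha_n$ converges uniformly to a map $\alpha$, and $\alpha-\alpha_n\preceq E_n:=\sum_{k\ge n}J^k(P)\to0$.

We check that $\alpha\in\cB$. There is a constant $\kappa$ with
\begin{equation}\label{eq:taylor}
\|\alpha_n(\zeta)-\alpha_n(\xi)-D\alpha_n(\xi)(\zeta-\xi)\|\le\kappa\|\zeta-\xi\|^2
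\end{equation}
for all $n$ and all $\xi,\zeta\in B$. For an interior point $\xi$ and all small $\delta>0$, it follows that
\[
\|D\alpha_n(\xi)-D\alpha_k(\xi)\|\le2\delta^{-1}\sup_B\|\alpha_n-\alpha_k\|+2\kappa\delta .
\]
So $D\alpha_n$ converges at interior points. Being equi-Lipschitz, it converges on all of $B$. By \eqref{eq:taylor} the limit is $D\alpha$, and the bounds defining $\cB$ pass to the limit.

Now $\Psi[\alpha]-\alpha_{n+1}\preceq J(E_n)\to0$, so $\alpha$ is a fixed point. Any fixed point $\beta\in\cB$ has $\alpha-\beta\preceq J^n(2P)\to0$, and hence equals $\alpha$.

Let $x(t)=x(t,\xi,\alpha)$. The fixed point equation at $x(t)$ reads
\[
\alpha(x(t))=-\int_t^\infty e^{-\Lambda_u(\tau-t)}f_u^\alpha(x(\tau))\,d\tau .
\]
Splitting the integral at any later time gives the variation of constants formula for the unstable part of \eqref{eq:ode}. Hence $(x,\alpha(x))$ solves \eqref{eq:ode}, and $|(x,\alpha(x))|\le\iota G|\xi|\to0$. The remaining assertions follow by translation, since $|x-\tilde h_s|\le|x|+\epsilon_s\le\rho$ on the domain of $\tilde\alpha$.
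\end{proof}

\section{Application I: The Original Hypotheses}\label{sec:BJM}

In \cite{BJM} the functions $G$, $K$ and $F$ are finite sums of exponentials, recorded by their coefficients, and $\cI$ is evaluated by replacing $e^{\mu t}$ with $(\lambda_{i'}-\mu)^{-1}$ in row $i'$. In our notation the hypotheses of \cite[Theorem 5.11]{BJM} are as follows.

\begin{enumerate}
\item[(B1)] We have $0>\gamma_0>\dots>\gamma_{m_s}$, and $G(t)\rho\le\rho$ for all $t\ge0$. Here $G$ is obtained from $\widehat G$ by one or more sweeps through $j=1,\dots,m_s$ \cite[Algorithm 3.11 and Remark 4.1]{BJM}. Step $j$ first forms $\bar G$ from $G$, by changing $e^{\gamma_jt}$ to $e^{\gamma_{j-1}t}$ where its coefficient is positive, and to $e^{\gamma_{j+1}t}$ (or to $0$, if $j=m_s$) where it is negative. It then replaces row $j$ of $G$ by the solution of \eqref{eq:row} with $\bar G$ on the right side.

\item[(B2)] We have $\cI[bG]\le P$, where $b(t)p=\mathsf D\iota p+\hat C(\iota p,G(t)\rho)$ \cite[Proposition 4.4]{BJM}. The matrix $\mathsf D$ and the bilinear map $\hat C$ satisfy, for $\alpha\in\cB$, $x\in B$ and $h\in X$,
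\begin{equation}\label{eq:Chat}
|L_u|\le\mathsf D,\qquad |(D\cN_u(x,\alpha(x))-L_u)h|\le\hat C(|h|,|x|).
\end{equation}

\item[(B3)] The bounds $K$ and $F$ satisfy Condition~\ref{cond:KF} \cite[Conditions 4.5 and 5.3]{BJM}. With the definitions \eqref{eq:II}, $\bar W\le\bar P$ and $J$ has spectral radius less than $1$ \cite[Theorem 4.11 and Definition 5.8]{BJM}.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 5.11]{BJM}}]\label{thm:BJM}
Under \textup{(B1)--(B3)}, all the conclusions of Theorem~\ref{thm:main} hold.
\end{theorem}

\begin{proof}
At each step $\bar G\ge G$. By Lemma~\ref{lem:tracking} and induction, every $G$ and $\bar G$ which occurs is therefore a tracking bound. The final $G$ tends to $0$ because its exponents are negative. Each of its rows $r=G_j$ solves \eqref{eq:row} for some $\bar G$, and $\bar G(0)\ge I$, so $\dot r(0)$ is at least row $j$ of $A$. Since $r(t)\rho\le\rho_j$ with equality at $t=0$, we get $(A\rho)_j\le\dot r(0)\rho\le0$. Finally, \eqref{eq:Chat} and the chain rule give \eqref{eq:b}. Theorem~\ref{thm:main} applies.
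\end{proof}

\begin{remark}[Reading of the hypotheses]\label{rem:reading}
Two points in \cite{BJM} need interpretation. First, the coefficients $\hat C_{i'}^{ij}$ and $\hat C_{i'}^{j'j}$ in its Proposition 4.4 are not defined. We take them to satisfy \eqref{eq:Chat}, which is their role in the proof there. One valid choice is $\hat C(p,q)=\Gamma_u(p,\iota q)$.

Second, its Condition 5.3 is printed with $E$ equal to the matrix of seminorms
\[
\sup_\xi\|\delta_{i'}(\xi)-\delta_{i'}(\xi-\xi_i)\|/\|\xi_i\|,\qquad \delta=\alpha-\beta .
\]
We read it for every $E$ with $\alpha-\beta\preceq E$. The two versions agree for $m_s=1$, and ours is formally stronger for $m_s>1$. However, the original iteration needs our version as well. The proof of \cite[Theorem 5.9]{BJM} yields only $\Psi[\alpha]-\Psi[\beta]\preceq J(E)$, and this does not bound the seminorms. Every $F$ constructed in \cite{BJM} satisfies our version, by Proposition~\ref{prop:noloss} below. We make no claim about an $F$ which satisfies only the printed one.
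\end{remark}

\section{Application II: Removing the Bootstraps}\label{sec:remove}

This section is not needed for Theorem~\ref{thm:BJM}. We first compare \eqref{eq:I} with the bounds computed in \cite[Theorems 4.10 and 5.7]{BJM}. For nonnegative $p,q,E$, let $(k,\phi)$ stand for either of the pairs
\[
\big(K(p,q),\ S_s(Gp,Gq)\big),\qquad \big(F(E)q,\ C_s^uEGq\big),
\]
and let $*$ denote convolution on $[0,t]$. The construction starts from the a priori bound in \cite[Proposition 4.7 or 5.4]{BJM}, which is at least $\widehat G*\phi$. Each step of \cite[Algorithm A.5]{BJM} then replaces one component of $k$ by the solution of
\begin{equation}\label{eq:k}
\dot k_j=\gamma_jk_j+\sum_{i\ne j}H_j^i\bar k_i+\bar\phi_j,\qquad k_j(0)=0,
\end{equation}
for certain functions $\bar k\ge k$ and $\bar\phi\ge\phi$.

\begin{proposition}\label{prop:noloss}
Under the assumptions of Remark~\ref{rem:standing}, bounds $K,F$ constructed in this way satisfy Condition~\ref{cond:KF}. If the hypotheses of Theorem~\ref{thm:main} hold for them with \eqref{eq:II}, then they hold with \eqref{eq:I}, for the same $\rho,P,\bar P$ and some $G^\flat\le G$ and $b^\flat\le b$.
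\end{proposition}

\begin{proof}
We claim that $k\ge G'*\phi$ for a tracking bound $G'$ independent of $p,q,E$. Initially $G'=\widehat G$. If $r$ solves \eqref{eq:row} for $G'$, then $r*\phi$ solves \eqref{eq:k} with $G'*\phi$ and $\phi$ in place of $\bar k$ and $\bar\phi$. So the claim survives a step if we replace row $j$ of $G'$ by $r$. In parts (b) and (c) of the proof of Proposition~\ref{prop:three}, Duhamel's formula gives $|w|\le G'*\phi\le k$. This is Condition~\ref{cond:KF}.

Let $G^\flat$ be the entrywise minimum of $G$ and the two bounds $G'$, and let $b^\flat=\min(b,H_u)$. These satisfy the assumptions of Remark~\ref{rem:standing}, with $W^\flat=\cI[b^\flat G^\flat]\le W$. Moreover,
\[
\cI[H_uk]\ge\cI[(b^\flat G^\flat)*\phi]=\cI[W^\flat\phi].
\]
Hence the coefficients of \eqref{eq:I} for $G^\flat,b^\flat$ are at most those of \eqref{eq:II}. The spectral radius is monotone on nonnegative matrices, which finishes the proof.
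\end{proof}

Taking $G=e^{At}$ removes the first bootstrap too.

\begin{corollary}\label{cor:algebra}
Suppose that every component of $A\rho$ is negative. Define $W$, $\bar W$ and $J$ by the linear systems
\begin{align*}
\ell_uW-WA&=H_u,\\
\ell_u\bar W(p,q)-\bar W(Ap,q)-\bar W(p,Aq)&=(S_u+WS_s)(p,q),\\
\ell_uJ(E)-J(E)A&=(C_u^u+WC_s^u)E .
\end{align*}
If $W\le P$, $\bar W\le\bar P$ and $J$ has spectral radius less than $1$, then the conclusions of Theorem~\ref{thm:main} hold.
\end{corollary}

\begin{proof}
Choose $\eta>0$ with $A\rho\le-\eta\rho$. Since $e^{At}\ge0$, we have $e^{At}\rho\le e^{-\eta t}\rho$. Thus $e^{At}\to0$, the spectrum of $A$ lies in the open left half plane, and the three systems are uniquely solvable. Integration by parts shows that their solutions are $\cI[H_uG]$ and the integrals \eqref{eq:I}, for $G=e^{At}$. Apply Theorem~\ref{thm:main} with $b=H_u$.
\end{proof}

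The corollary does not involve $c_s$, $\lambda_s$ or $\cH$, so it also avoids the semigroup estimates of \cite[Appendix B]{BJM}. A general tracking bound can still be useful, because those constants may detect cancellations in $L_s^s$ which the matrix $A$ does not.

\end{document}
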